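\documentclass[11pt]{article}
\usepackage{amsmath}
\def\Tr{{\rm Tr}\,}
\def\bb{{\bf b}} \def\br{{\bf r}} \def\bz{{\bf z}}
\def\bk{{\bf k}} \def\bx{{\bf x}} \def\bu{{\bf u}}
\def\cO{{\cal O}} \def\cT{{\cal T}} \def\cD{{\cal D}} \def\cF{{\cal F}}

\begin{document}
\title{HELICITY TRANSFER BY GLUON RECOMBINATION AT LEADING POWER IN $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recombination is shown to transfer helicity to soft gluons without suppression by a power of $x$. The transfer vanishes at leading $\ln x$. We compute it at the next order in closed form, for any number of colors and to all twists. It adds a term of order $1/(xQ^2)$ to the $Q^2$-evolution of $\Delta G(x,Q^2)$. For a polarized three-quark state this term is nonzero and has the sign of shadowing. It follows that the Weizs\"acker-Williams distributions $g_{1L}$ and $h_{1L}^\perp$, which have been held to vanish in the eikonal limit, do not in general do so.
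\end{abstract}

PACS numbers: 13.88.+e, 12.38.Bx

\section{Introduction}

At small $x$ the gluons of a hadron or nucleus overlap and fuse. Gribov, Levin and Ryskin \cite{glr} and Mueller and Qiu \cite{mq} found that this adds a negative term of order $1/(xQ^2)$ to the evolution of the gluon density. Berera \cite{berera} observed that in the leading double-logarithmic approximation the fusion vertex populates both polarizations equally. He called this polarization disordering, concluded that $\Delta G$ has no recombination term at that accuracy, and left the nonleading terms open.

Later work has treated helicity at small $x$ as a power correction. Zhu, Shen and Ruan \cite{zsr} obtained polarized recombination terms built from products of parton densities. The sub-eikonal terms, which are down by one power of $x$, have been resummed in the double-logarithmic approximation \cite{ber,kps}. Their modification by saturation has been studied by Li \cite{li} and Roa \cite{roa}. The work closest to ours is that of Kovchegov and Li \cite{kl}, who expanded the Weizs\"acker-Williams (WW) gluon correlator of a longitudinally polarized target in powers of $x$. They found no $1/x$ term in the helicity distribution $g_{1L}$. They also argued that the $1/x$ term of the linear polarization $h_{1L}^\perp$ vanishes, on the ground that the eikonal field is independent of the target helicity. Both statements appear in the recent review \cite{cs}. A nearly $1/x$ behavior of $g_1$ was contemplated long ago in Regge phenomenology \cite{cr}, but these calculations contain nothing of the kind.

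In this paper we determine how far disordering holds. It holds at leading $\ln x$ for any number of fusing ladders, in agreement with \cite{berera,kl}. It fails at the next order in $\alpha_s$, and the failure costs no power of $x$. The resulting $1/x$ term of $g_{1L}$ is given to all twists in equation (\ref{main}). Its twist-four part is the recombination term in the evolution equation (\ref{evol}), and we check the coefficient by a second method. We then show in equation (\ref{positive}) that the term is nonzero for a polarized baryon.

The derivation is perturbative. It uses the standard high-energy factorization \cite{balitsky,jimwlk}, according to which long-lived gluon fluctuations see the target, at leading power, only through Wilson lines. The size of the effect in a physical proton needs nonperturbative input, and we do not estimate it.

\section{Polarization Transfer}

The target has large momentum $P^+$, and its state is invariant under rotations about the direction of motion. We write $t=x^-$ and take all operators at $x^+=0$. Indices $i,j,l,m$ are transverse in this section, with $\epsilon_{12}=1$. The coupling $g$ is absorbed into the gauge field. We identify a color vector $X^a$ with the matrix $X^{ac}=f^{abc}X^b$, so that $D_\mu=\partial_\mu+A_\mu$ and $\Tr XY=-NX^aY^a$.

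Let $W(t,\bb)={\rm P}\exp[-\int_t^\infty dt'A_t(t',\bb)]$ and $\cF_i^a=W^{ac}F^c_{ti}$. The polarization density matrix of the gluons is the WW correlator
\begin{align}
x\Gamma_{ij}(x,\bk)&=\frac{1}{4\pi^3g^2}\int d\tau\,d^2r\;
e^{-ixP^+\tau+i\bk\cdot\br}\,C_{ij}(\tau,\br), \label{gamma}\\
C_{ij}(\tau,\br)&=\int dt\,d^2b\,
\langle \cF_i^a(t+\tau,\bb+\br)\,\cF_j^a(t,\bb)\rangle ,
\end{align}
where the brackets denote the connected expectation value in a state of unit norm. With $\bk$ along the first axis,
\begin{equation}
g_{1L}=-i(\Gamma_{12}-\Gamma_{21}),\qquad
h_{1L}^\perp=\Gamma_{12}+\Gamma_{21},\qquad
\Delta G(x,Q^2)=\int^{Q^2}\! d^2k\;g_{1L}.
\end{equation}
The first two are normalized as in \cite{kl}. The third counts light-cone gauge gluons with $k^2<Q^2$, which is the sense in which densities enter the recombination equations.

For $\br\ne0$ the two factors in $C_{ij}$ are spacelike separated and commute. We may therefore compute $C_{ij}$ with time-ordered Feynman rules \cite{jaffe}. Commutativity also gives $C_{ij}(\tau,\br)=C_{ji}(-\tau,-\br)$, and a rotation by $\pi$ then shows that $\epsilon_{ij}C_{ij}$ is odd in $\tau$. Hence $\tilde g(x,r)=\int d^2k\,e^{-i\bk\cdot\br}g_{1L}$ is a sine transform, of the kind familiar from Ioffe-time distributions \cite{bgm}:
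\begin{equation}
x\tilde g(x,r)=-\frac{2}{\pi g^2}\int_0^\infty d\tau\,
\sin(xP^+\tau)\,\epsilon_{ij}C_{ij}(\tau,\br). \label{sine}
\end{equation}
As $x\to0$, any bounded range of $\tau$ contributes $O(x)$. So, up to logarithms, does a tail falling as $1/\tau^2$. These are the sub-eikonal terms. A $1/\tau$ tail behaves differently, since $\int_0^\infty d\tau\,\sin(xP^+\tau)/\tau=\pi/2$ for every $x>0$:
\begin{equation}
\epsilon_{ij}C_{ij}\to\frac{c(r)}{\tau}
\qquad\Longrightarrow\qquad
x\tilde g\to-\frac{c(r)}{g^2}. \label{tail}
\end{equation}
This term is lost if the exponential in (\ref{gamma}) is first expanded in $x$. Our task is to find $c(r)$.

At large $\tau$ the target is a thin sheet at $t=0$. Let $U_\bb=W(-\infty,\bb)$ be the Wilson line in its field. After a gauge rotation by $W$ this field is
\begin{equation}
A_t=0,\qquad A_i=\theta(-t)B_i,\qquad B_i=U\partial_iU^\dagger,\qquad
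\partial_1B_2-\partial_2B_1=-[B_1,B_2]. \label{flat}
\end{equation}
At lowest order $\cF_i=-\delta(t)B_i$, so that
\begin{equation}
C_{ij}=\delta(\tau)M_{ij}(\br),\qquad
M_{ij}(\br)=\int d^2b\,\langle B_i^a(\bb+\br)B_j^a(\bb)\rangle=M_{ji}(\br).
\label{tree}
\end{equation}
Leading-$\ln x$ evolution changes only the weight with which $U$ is averaged, so $M_{ij}$ stays symmetric and $g_{1L}=0$. This is polarization disordering, for any number of ladders.

Let us now add one quantum gluon $a_\mu$, in the gauge $a^-=0$. The method is that used for the evolution of WW distributions in \cite{bt,kl}, except that we keep $\tau$ fixed. For a mode $e^{-i\omega x^+}$ put $\sigma=1/(2\omega)$. The linearized field equations are
\begin{equation}
\partial_ta_l=i\sigma D^2a_l,\qquad a_t=2i\sigma D_la_l ,
\end{equation}
where $D^2=D_lD_l$, and $a_l$ is continuous at $t=0$. Here $D_l=U\partial_lU^\dagger$ for $t<0$, and $D_l$ is to be replaced by $\partial_l$ for $t>0$. The propagator across the sheet is
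\begin{equation}
\langle a_l(t)\,a_m(t')\rangle=\alpha_s\,\delta_{lm}\int_0^\infty
\frac{d\sigma}{\sigma}\;e^{i\sigma t\partial^2}\,e^{i\sigma|t'|D^2},
\qquad t>0>t'. \label{prop}
\end{equation}
It is an operator in color and transverse position, and the usual $i0$ damping is understood. The linearized field strength and the fluctuation $\lambda(t)=\int_t^\infty a_t\,dt'$ of the Wilson line satisfy
\begin{equation}
f_i=\partial_ta_i-D_ia_t=i\sigma D^2R_{il}\,a_l,\qquad
R_{il}=\delta_{il}-\frac{2D_iD_l}{D^2},\qquad
\lambda(0)=-\frac{2\partial_l}{\partial^2}\,a_l(0).
\end{equation}
At the earlier end of a propagator the factor $i\sigma$ is conjugated. We write $R^0$ for $R$ at $U=1$, so that $R=UR^0U^\dagger$.

The operator to be contracted is
\begin{equation}
\cF_i=-\delta(t)B_i+\delta(t)[\lambda(0),B_i]+f_i
+\big\{[a_t,a_i]-[\lambda(t),f_i]\big\}+\dots \label{expand}
\end{equation}
The omitted second-order terms are proportional to $\delta(t)$ and contribute only at $\tau=0$. A propagator with both ends on one side of the sheet, including its instantaneous part, is free up to a color rotation. Such propagators do not contribute at $\tau>0$, $\br\neq0$, for the following reasons.
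\begin{itemize}
\item Between two $f$'s the result is proportional to $\delta^2(\br)$, since $R_{il}R_{lj}=\delta_{ij}$.
\item Between $f_i(\tau)$ and $\lambda(0)$, or inside the braces, the propagator is proportional to $\delta^{ab}$ and is annihilated by $f^{abc}$.
\item Tadpoles outside the sheet vanish for the same reason. Those inside it belong to the target field.
\end{itemize}

Two contractions cross the sheet. In (\ref{prop}), $\partial^2$ stands on the left and $D^2$ on the right, so we may replace them by eigenvalues $-p^2$ and $-q^2$. The integrals needed are
\[
\int_0^\tau\! dt\int_0^\infty\! d\sigma\,\sigma p^2q^2
e^{-i\sigma[p^2t+q^2(\tau-t)]}=-\frac1\tau,
\qquad
\int_0^\infty\! d\sigma\,iq^2e^{-i\sigma q^2\tau}=\frac1\tau ,
\]
and they give
\begin{equation}
\int_0^\tau dt\,\langle f_i(t)f_j(t-\tau)\rangle
=-\frac{\alpha_s}{\tau}R^0_{il}R_{lj},\qquad
\langle\lambda(0)f_j(-\tau)\rangle
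=-\frac{2\alpha_s}{\tau}\frac{\partial_l}{\partial^2}R_{lj}.
\end{equation}
The second contraction occurs twice. In the real term $\lambda(0)$ comes from the second term of (\ref{expand}) at $\bb'=\bb+\br$. In the virtual term it comes from the braces at $\bb$, multiplied by $-\delta(t)B_i$ at $\bb'$. The sum is
\begin{equation}
C_{ij}=\frac{\alpha_s}{\tau}\int d^2b\,\Big\langle\Tr\Big[
-(\bb'|R^0_{il}R_{lj}|\bb)
+2B_i(\bb')\big[(\bb'|-(\bb|\big]\frac{\partial_l}{\partial^2}R_{lj}|\bb)
\Big]\Big\rangle ,
\end{equation}
where $(\bb'|\cdots|\bb)$ denotes the kernel of an operator.

The kernel of $\partial_l/\partial^2$ is $z_l/(2\pi z^2)$, and that of $R^0_{lj}$ is $-I_{lj}(\bz)/\pi$, where $I_{lj}(\bz)=(\delta_{lj}z^2-2z_lz_j)/z^4$. Define
\begin{align}
K_j(\br,\bz)&=\left[\frac{(\br-\bz)_l}{(\br-\bz)^2}+\frac{z_l}{z^2}\right]I_{lj}(\bz),
\nonumber\\
S(z)&=\int d^2b\,\big\langle\Tr(U_{\bb+\bz}U_\bb^\dagger-1)\big\rangle,\\
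S_i(\br,\bz)&=\int d^2b\,\big\langle\Tr B_i(\bb+\br)\,U_{\bb+\bz}U_\bb^\dagger\big\rangle .
\nonumber
\end{align}
Then the tail of the correlator is
\begin{equation}
C_{ij}=-\frac{\alpha_s}{\pi^2\tau}\int d^2z\,
\Big[I_{il}(\br-\bz)I_{lj}(\bz)\,S(z)+S_i(\br,\bz)K_j(\br,\bz)\Big]. \label{C}
\end{equation}

Each term of (\ref{C}) can be checked on the unpolarized density, for which the two signs of $\tau$ turn $1/\tau$ into $2\ln(1/x)$. In the first term, $S\simeq-Nz^2M_{ll}/4$ at short distances. The region $z\gg r$ then multiplies (\ref{tree}) by $(\alpha_sN/\pi)\ln(1/x)\ln(1/r^2)$, which is the Altarelli-Parisi double logarithm \cite{ap}. In the second term, $K_j\simeq-z_j/z^4$ and $S_i\simeq Nz_mM_{im}$ for $z\ll r$. With a cutoff $z>1/\mu$ this gives the factor $(\alpha_sN/\pi)\ln(1/x)\ln(\mu^2r^2)$, as the Collins-Soper equation \cite{collins} requires.

We now contract (\ref{C}) with $\epsilon_{ij}$. Since $S$ depends only on $|\bz|$, the first term is odd under reflection of $\bz$ in the axis of $\br$, and it integrates to zero. Equation (\ref{tail}) then gives our main result,
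\begin{equation}
\boxed{\;\tilde g(x,r)=\frac{1}{4\pi^3x}\int d^2z\;
\epsilon_{ij}\,S_i(\br,\bz)\,K_j(\br,\bz)\;} \label{main}
\end{equation}
up to terms suppressed by $x$ or by $\alpha_s$. It is exact in $N$ and in the strength of the target field. Unlike $S$, the correlator $S_i$ depends on two vectors, so rotational invariance allows it a part that is odd under reflections. Only that part contributes to (\ref{main}), and by parity it changes sign with the target helicity.

The integral (\ref{main}) is finite. At large $z$ we have $K_j\simeq r_j/z^4$, and the singularity at $\bz=\br$ is integrable. At $z\to0$, with the angular integral done first, the logarithm multiplies $\epsilon_{ij}M_{ij}=0$. The ultraviolet and rapidity subtractions of the WW distribution also multiply this vanishing tree term, so (\ref{main}) does not depend on their scheme.

Gluons whose lifetimes are much shorter than $\tau$ are part of the sheet. Their leading logarithms are summed by evolving $S_i$ to rapidity $\ln(\tau P^+)$ with the Balitsky-JIMWLK equation \cite{balitsky,jimwlk}. In (\ref{sine}), a factor $\ln^n(\tau P^+)$ in the tail becomes $\ln^n(1/x)$ plus lower powers. We take the subtraction scales of order $1/r$, so that there are no Sudakov logarithms. Then (\ref{main}), with $S_i$ evaluated at rapidity $\ln(1/x)$, is the full next-to-leading-$\ln x$ result at leading power.

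To obtain the $Q^2$-evolution we need the leading nonanalytic term of (\ref{main}) at small $r$. At leading $\ln Q^2$ the fields may be treated as smooth on the scale $r$, and this term comes from $z\gg r$. The value $S_i(0,\bz)$ is proportional to $z_i$ and drops out by reflection. We therefore keep the term of $S_i$ linear in $\br$ and put $K_j=r_j/z^4$. Averaging over the directions of $\br$ and $\bz$, and using (\ref{flat}) and $\partial_lU=-B_lU$, we have
\[
\epsilon_{ij}r_jr_m\partial_mB_i\to\frac{r^2}{2}[B_1,B_2],\qquad
U_{\bb+\bz}U_\bb^\dagger\to1+\frac{z^2}{4}\,(B_lB_l-\partial\cdot B).
\]
Since $\Tr[B_1,B_2]=\Tr[B_1,B_2]B_lB_l=0$, only the term $\partial\cdot B$ survives. With $\int d^2z/z^2\to\pi\ln(1/r^2)$ we find
\begin{equation}
x\tilde g\simeq\frac{N}{32\pi^2}\,r^2\ln\frac1{r^2}\;\cO,\qquad
\cO=\int d^2b\,\big\langle f^{abc}(\partial\cdot B)^aB_1^bB_2^c\big\rangle .
\label{O}
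\end{equation}
The inverse transform of $r^2\ln(1/r^2)$ is $-4/(\pi k^4)$, so that at large $k$
\begin{equation}
x\,g_{1L}(x,k)\simeq-\frac{N}{8\pi^3}\,\frac{\cO}{k^4}. \label{ktail}
\end{equation}

As a check, (\ref{ktail}) can be obtained from the wave function of the target. There $B_i$ is fixed by (\ref{flat}) and by Gauss's law, $\varrho\equiv\partial\cdot B=g^2\rho$, where $\rho$ is the color charge density of the faster partons. The charges obey $[\rho^a(\bb),\rho^b(\bb')]=if^{abc}\rho^c\,\delta^2(\bb-\bb')$, so the components of $B$ fail to commute as quantum operators \cite{klw}. Since $\delta B_i=g^2D_i(\partial\cdot D)^{-1}\delta\rho$, their commutator to first order is the kernel of
\[
ig^2\,D_i\,(\partial\cdot D)^{-1}\varrho\,(D\cdot\partial)^{-1}D_j .
\]
Half of this commutator enters the antisymmetric part of (\ref{gamma}), where it is taken between plane waves with $\partial_1=\kappa=-ik$ and $\partial_2=0$. Next to these waves $D_1(\partial\cdot D)^{-1}$ and $(D\cdot\partial)^{-1}D_1$ reduce to $1/\kappa$, and $D_2$ reduces to $B_2$. Thus
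\[
x\,g_{1L}=\frac{1}{8\pi^3\kappa}\int d^2b\,\big\langle\Tr\big[
\varrho\,(D\cdot\partial)^{-1}B_2-B_2\,(\partial\cdot D)^{-1}\varrho\big]\big\rangle .
\]
Both inverses expand as $\kappa^{-2}-\kappa^{-3}(2\partial_1+B_1)+\dots$, which gives
\[
x\,g_{1L}\simeq-\frac1{8\pi^3k^4}\int d^2b\,\big\langle
\Tr\varrho\,\big(4\partial_1B_2+[B_1,B_2]\big)\big\rangle .
\]
Rotational invariance and (\ref{flat}) replace $\partial_1B_2$ by $-\frac12[B_1,B_2]$. This reproduces (\ref{ktail}) in both magnitude and sign. The check omits virtual corrections, which give no tail at large $k$. It also shows where the helicity comes from: a classical source radiates the two helicities equally, but color charges do not commute.

The matrix element $\cO$ is a moment of a known distribution. Inserting (\ref{tree}) into (\ref{gamma}), and using Parseval's theorem and (\ref{flat}), we get
\begin{equation}
\int d^2k\,k^2\,xh_{1L}^\perp=\frac{2}{\pi g^2}\int d^2b\,
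\big\langle(\partial\cdot B)^a(\partial_1B_2-\partial_2B_1)^a\big\rangle
=-\frac{\cO}{2\pi^2\alpha_s}. \label{moment}
\end{equation}
Since $Q^2\partial\Delta G/\partial Q^2=\pi Q^2g_{1L}(x,Q)$, we arrive at the evolution equation
\begin{align}
Q^2\frac{\partial}{\partial Q^2}\Delta G(x,Q^2)
&=\frac{\alpha_s}{2\pi}\int_x^1\frac{dy}{y}
\Big[\Delta P_{GG}\Big(\frac xy\Big)\Delta G(y,Q^2)
+\Delta P_{Gq}\Big(\frac xy\Big)\Delta\Sigma(y,Q^2)\Big]+{\cal R},\nonumber\\
{\cal R}&=-\frac{N}{8\pi^2}\,\frac{\cO(x,Q^2)}{xQ^2}
=\frac{\alpha_sN}{4Q^2}\int^{Q^2}\!d^2k\;k^2\,h_{1L}^\perp(x,k). \label{evol}
\end{align}
The linear terms are those of \cite{ap}, and $\cO(x,Q^2)$ is (\ref{O}) at rapidity $\ln(1/x)$ and resolution $1/Q$. Corrections to ${\cal R}$ carry an extra power of $x$ or $1/Q^2$, or fewer logarithms. Because $\rho$ is bilinear in the parton fields, $\cO$ is a four-parton matrix element of the same twist as the two-gluon density of \cite{mq}.

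\section{Polarized Baryons}

It remains to show that $\cO$ need not vanish. In this section $l,m,n$ label partons, with positions $\bx_n$ and color generators $T_n^a$. Put $\bx_{mn}=\bx_m-\bx_n$ and $\bu_{mn}=\bx_{mn}/x_{mn}^2$. At lowest order $B_i^a(\bb)=2\alpha_s\sum_nT_n^a(\bb-\bx_n)_i/(\bb-\bx_n)^2$, so $\cO$ is the expectation value of
\begin{equation}
\hat\cO=8\pi\alpha_s^3\sum_{l,m,n}\cT_{lmn}\;\bu_{lm}\times\bu_{ln},
\qquad \cT_{lmn}=f^{abc}T_l^aT_m^bT_n^c . \label{Ohat}
\end{equation}
The three labels are distinct, since no pseudoscalar can be formed from the single separation of two partons.

We have $f^{abc}T_l^aT_m^b(T_l^c+T_m^c)=0$. Color conservation therefore gives $\cT_{123}=0$ on a singlet of three partons. On a singlet of four it gives $\cT_{124}=-\cT_{123}$, and likewise for the other labels. The terms of the sum in (\ref{Ohat}) with $l=4$ then add up to $-2\cT_{123}V$, where
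\[
V=\bu_{41}\times\bu_{42}+\bu_{42}\times\bu_{43}+\bu_{43}\times\bu_{41}.
\]

Let $\cD$ be the $4\times4$ determinant with rows $(1,\bx_n,\bx_n^2)$, and let $\Pi_n=\prod_{m\neq n}x_{mn}^2$. The determinant is translation invariant, and it vanishes only when the four points lie on a circle or a line. Now $V$ is the $3\times3$ determinant with rows $(1,\bu_{4m})$. Setting $\bx_4=0$ and multiplying row $m$ by $x_{4m}^2$ shows that $V=-\cD/\Pi_4$. The product $\cT_{123}\cD$ is symmetric in the four labels, so
\begin{equation}
\hat\cO=16\pi\alpha_s^3\;\cT_{123}\,\cD\,\sum_{n=1}^4\frac1{\Pi_n}. \label{O4}
\end{equation}

For the target we take $N=3$ and three massless quarks of total helicity $J$, dressed perturbatively with one gluon, labeled 4. The same Fock state was used for color charge correlators in \cite{dmp}. The valence wave function is the product of the color singlet $|0\rangle$ and three factors, each symmetric in the quarks:
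\begin{itemize}
\item a spin-flavor state, so that each quark helicity $s_m$ has mean $J/3$;
\item a real, smooth, rotation-invariant transverse wave function $\Psi$ of size $R_B$;
\item a nonnegative longitudinal wave function of width $\delta$ about momentum fractions $1/3$, with $x\ll\delta\ll1$.
\end{itemize}
Virtual corrections leave a three-quark singlet and do not contribute.

Let the gluon have momentum fraction $y$, helicity $\eta=\pm1$ and polarization ${\bf e}_\eta=(1,i\eta)/\sqrt2$. With the measure $(\alpha_s/\pi^2)\,d^2x_4\,dy/y$, the amplitude for its emission from quark $m$ is
\begin{equation}
\Big(1-\frac\zeta2+\eta s_m\zeta\Big)\,({\bf e}_\eta^*\cdot\bu_{4m})\;|m\rangle,
\qquad |m\rangle=T_m^a|0\rangle\otimes|a\rangle , \label{emit}
\end{equation}
times the valence wave function before the emission. Here $\zeta\simeq3y$ is the fraction of the quark's momentum taken by the gluon. The first factor is $1$ or $1-\zeta$ for equal or opposite helicities \cite{ap}.

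The color matrix elements follow from $\cT_{123}=i[T_1\cdot T_2,T_2\cdot T_3]=\frac i4[P_{12},P_{23}]$, where $P_{mn}$ exchanges the colors of two quarks. This gives $\cT_{123}|2\rangle=\frac i4(|3\rangle-|1\rangle)$ and its cyclic images. Since $\langle m|n\rangle=2\delta_{mn}-\frac23$, the matrix $\langle m|\cT_{123}|n\rangle$ is antisymmetric, with entries $-i/2$ at $mn=12,23,31$.

Consider the product of the conjugate amplitude for quark $m$ with the amplitude for quark $n$. The part of the spin factors even in $\eta$ gives a result symmetric in $m$ and $n$, with or without recoil, and drops out. For the odd part we use $\sum_\eta\eta\,e_{\eta i}e^*_{\eta j}=-i\epsilon_{ij}$. Up to relative corrections of order $\delta$, which include the transverse recoil, it equals
\[
-2iJ\,y\,w(y)\,|\Psi|^2\;\bu_{4m}\times\bu_{4n}.
\]
Here $w(y)\ge0$ is the overlap of the longitudinal wave functions when the fraction $y$ is taken from two different quarks, and $w(0)=1$. Summing against the color matrix gives $-2Jy\,w\,|\Psi|^2V=2Jy\,w\,|\Psi|^2\cD/\Pi_4$.

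The wave function thus supplies the same determinant as the operator (\ref{O4}). With $\bar w=\int_0^\infty w\,dy>0$, and $\langle\cdots\rangle_\Psi$ the average over quark positions,
\begin{equation}
\cO=\frac{32\alpha_s^4}{\pi}\,J\,\bar w\,
\left\langle\int d^2x_4\;\frac{\cD^2}{\Pi_4}\sum_{n=1}^4\frac1{\Pi_n}\right\rangle_{\!\Psi}.
\label{positive}
\end{equation}
The integrand is positive almost everywhere, so $\cO$ is nonzero and has the sign of $J$.

The integrand falls as $1/x_4^4$ at large distance. Its short-distance logarithms are cut off at $1/Q$. For $x_{14}\ll x_{12}\ll x_{13}$ its angular average is $1/(x_{14}^2x_{12}^2)$. This region gives $\frac12\pi^2p_0\ln^2(Q^2R_B^2)$, where $p_0$ is the probability density of $\bx_{12}$ at the origin, which we take to be nonzero. There are six such regions, so (\ref{evol}) yields
\begin{equation}
{\cal R}\simeq-\frac{36\,\alpha_s^4}{\pi}\,J\,\bar w\,p_0\;
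\frac{\ln^2(Q^2R_B^2)}{xQ^2}. \label{final}
\end{equation}
The double logarithm comes from distances at which quark masses and binding do not affect (\ref{emit}). The Mueller-Qiu term for the same target has the same powers of $\alpha_s$, $\ln Q^2$, $1/Q^2$ and $1/x$, and one more power of $\ln(1/x)$. By (\ref{moment}), this target also has an $h_{1L}^\perp$ of order $1/x$. Although each eikonal coupling is independent of spin, the correlation between the colors and positions of the partons is not.

\section{Conclusion}

Polarization disordering is exact at leading $\ln x$ and fails at the next order, by the amount (\ref{main}). This affects both low energy scenarios considered in \cite{berera}. If the state at low $Q^2$ already contains the correlation $\cO$, evolution modifies $\Delta G$ through (\ref{evol}). If it contains only valence quarks, equation (\ref{final}) shows that evolution itself generates the correlation, with a sign opposing the target helicity.

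At fixed $Q^2$ and fixed order in $\alpha_s$, the new term exceeds the sub-eikonal terms of \cite{ber,kps,roa,kl} by a factor $1/x$, up to logarithms. At the order computed it begins at twist four, so it does not conflict with the known twist-two splitting functions. We have not solved the rapidity evolution of the reflection-odd part of $S_i$, which determines the behavior at asymptotically small $x$. Nor have we computed a cross section, in which $h_{1L}^\perp$ may also combine with the absorptive part of the hard scattering at the same order.

\begin{thebibliography}{99}
\bibitem{glr} L. V. Gribov, E. M. Levin and M. G. Ryskin, Phys. Rep. {\bf 100}, 1 (1983).
\bibitem{mq} A. H. Mueller and J. Qiu, Nucl. Phys. {\bf B268}, 427 (1986).
\bibitem{berera} A. Berera, {\it A property of recombination in polarized hadronic targets}, AZPH-TH/92-29 (1994).
\bibitem{zsr} W. Zhu, Z. Shen and J. Ruan, hep-ph/0406212.
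\bibitem{ber} J. Bartels, B. I. Ermolaev and M. G. Ryskin, Z. Phys. {\bf C72}, 627 (1996).
\bibitem{kps} Y. V. Kovchegov, D. Pitonyak and M. D. Sievert, JHEP {\bf 01}, 072 (2016); F. Cougoulic, Y. V. Kovchegov, A. Tarasov and Y. Tawabutr, JHEP {\bf 07}, 095 (2022).
\bibitem{li} M. Li, arXiv:2411.13431.
\bibitem{roa} M. Roa, arXiv:2611.25401.
\bibitem{kl} Y. V. Kovchegov and M. Li, arXiv:2504.12979; see in particular Eqs. (13)--(16).
\bibitem{cs} P. Caucal and F. Salazar, arXiv:2610.26004.
\bibitem{cr} F. E. Close and R. G. Roberts, Phys. Lett. {\bf B336}, 257 (1994).
\bibitem{balitsky} I. Balitsky, Nucl. Phys. {\bf B463}, 99 (1996).
\bibitem{jimwlk} J. Jalilian-Marian, A. Kovner, A. Leonidov and H. Weigert, Phys. Rev. {\bf D59}, 014014 (1999); E. Iancu, A. Leonidov and L. McLerran, hep-ph/0011241.
\bibitem{jaffe} R. L. Jaffe, Nucl. Phys. {\bf B229}, 205 (1983).
\bibitem{bgm} V. Braun, P. G\'ornicki and L. Mankiewicz, Phys. Rev. {\bf D51}, 6036 (1995).
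\bibitem{bt} I. Balitsky and A. Tarasov, JHEP {\bf 10}, 017 (2015).
\bibitem{ap} G. Altarelli and G. Parisi, Nucl. Phys. {\bf B126}, 298 (1977).
\bibitem{collins} J. C. Collins and D. E. Soper, Nucl. Phys. {\bf B193}, 381 (1981).
\bibitem{klw} A. Kovner, M. Lublinsky and U. Wiedemann, JHEP {\bf 06}, 075 (2007).
\bibitem{dmp} A. Dumitru, H. M\"antysaari and R. Paatelainen, arXiv:2106.12623.
\end{thebibliography}

\end{document}
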